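\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Balanced subdivisions and flips in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension $d\ge2$, the barycentric subdivisions of two non-isomorphic triangulations of a closed manifold are never connected by balanced stellar subdivisions and welds. We also study how many types of cross-flips are needed to connect all balanced triangulations of a closed $d$-manifold. The best previous bound was $2^d$. We give a sufficient list of $2d-1$ basic cross-flips, and we prove that the least possible number of types is $d/2+O(\log d)$.
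\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe PL homeomorphism by local moves. Alexander's theorem \cite{Al} uses stellar subdivisions and welds, and Pachner's theorem \cite{Pa} for closed manifolds uses bistellar flips (see also \cite{Li}). Both kinds of moves have analogues for \emph{balanced} complexes, that is, $d$-dimensional complexes whose vertices are properly colored with $d+1$ colors. Throughout, manifolds are connected and PL, and their triangulations are combinatorial.

An \emph{octahedral sphere} is a join of two-point sets, one for each color in some set of colors. If $D$ is generated by some facets of an octahedral sphere $Q$, then $\ol D$ denotes the complex generated by the other facets. The \emph{balanced stellar subdivision} of a face $F$ replaces $F*\lk(F)$ by $\ol F*\lk(F)$, where $F$ is regarded as a facet of an octahedral sphere whose other vertices are new. Its inverse is a \emph{weld}. If a balanced $d$-manifold $\Delta$ meets an octahedral $d$-sphere $Q$ in $D$, and both $D$ and $\ol D$ are shellable $d$-balls, then replacing $D$ by $\ol D$ is a \emph{cross-flip} (or just a \emph{flip}) \emph{along} $Q$. Its \emph{type} is the isomorphism class of $(Q,D)$, with colors ignored.

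Izmestiev, Klee and Novik \cite{IKN} proved that cross-flips, and even the so-called basic cross-flips, connect all balanced triangulations of a closed manifold. Murai and Suzuki \cite{MS} then answered the following two questions for surfaces. We consider them in all dimensions.
\begin{itemize}
\item Do balanced stellar subdivisions and welds also suffice?
\item How many types of cross-flips are needed?
\end{itemize}

By \cite[Theorem 1.1]{MS}, the answer to the first question is negative for every closed surface. We extend this to every dimension $d\ge2$, in the following form. We write $\sd K$ for the barycentric subdivision of $K$.

\begin{theorem}\label{thm:stellar}
Let $K$ and $L$ be triangulations of a closed $d$-manifold, $d\ge2$. Then $\sd K$ and $\sd L$ are connected by balanced stellar subdivisions and welds if and only if $K$ and $L$ are isomorphic. In particular, the balanced triangulations of each such manifold fall into infinitely many classes under these moves.
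\end{theorem}

We turn to the second question. Let $\mu(d)$ be the least number of types of cross-flips with which any balanced triangulation of a closed $d$-manifold can be transformed into any other one of the same manifold. As in \cite{MS}, a flip and its inverse are counted separately. Murai and Suzuki showed that $\mu(2)=3$ and asked for a generalization to higher dimensions; see \cite{KMS} for more on surfaces. The best general bound that we know of is $\mu(d)\le2^d$, due to Juhnke-Kubitzke and Venturello \cite{JV}. A short argument gives a linear bound, which is sharp for $d=2$.

\begin{theorem}\label{thm:linear}
For $d\ge2$, there is an explicit list of $2d-1$ basic cross-flips with which any balanced triangulation of a closed $d$-manifold can be transformed into any other.
\end{theorem}

Using also flips that are not basic, we determine $\mu(d)$ up to a logarithmic additive term. In particular, for large $d$, only about half as many cross-flips are needed as there are bistellar flips.

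\begin{theorem}\label{thm:main}
For every $d\ge2$,
\[
\Big\lfloor\frac{d+1}2\Big\rfloor+1\ \le\ \mu(d)\ \le\ \Big\lfloor\frac{d+1}2\Big\rfloor+6\log_{3/2}d+9 .
\]
The lower bound holds for each closed $d$-manifold separately.
\end{theorem}

Section~\ref{sec:graphs} contains a lemma on bipartite graphs, from which Theorem~\ref{thm:stellar} is deduced in Section~\ref{sec:stellar}. In Section~\ref{sec:split} we split a flip into two flips and prove Theorem~\ref{thm:linear}. In Section~\ref{sec:links} we find $O(\log d)$ flips that can modify links at will, and in Section~\ref{sec:number} we use them to prove Theorem~\ref{thm:main}.

\section{Reductions of bipartite graphs}\label{sec:graphs}

In this section graphs are finite, simple and properly $2$-colored, and isomorphisms preserve colors. Let $N(w)$ be the set of neighbors of $w$. We use two operations.
\begin{itemize}
\item[(I)] A \emph{fold} deletes a vertex $w$ that is \emph{dominated} by another vertex $w'$ of the same color, meaning that $N(w)\subset N(w')$.
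\item[(II)] A \emph{smoothing} replaces a path $u,p,q,v$ by the edge $uv$, provided that $p$ and $q$ have degree $2$ and $uv$ is not an edge.
\end{itemize}
A graph is \emph{reduced} if neither operation applies. The next lemma is modeled on \cite[Lemma 2.1]{MS}, where only vertices of degree at most $2$ are deleted. For folds alone it is well known (see \cite{BW}).

\begin{lemma}\label{lem:graphs}
Two reduced graphs that are connected by folds, smoothings and their inverses are isomorphic.
\end{lemma}

\begin{proof}
Both operations decrease the number of vertices. By Newman's lemma \cite{Ne}, it is enough to show that the results of two operations on a graph $H$ can be reduced to isomorphic graphs.

\smallskip\noindent[Case 1] Two folds delete $w_1\ne w_2$. If $w_1$ and $w_2$ dominate each other, the results are isomorphic. Otherwise, since domination is transitive, each of them is still dominated when the other is deleted, and the folds commute.

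\smallskip\noindent[Case 2] Both operations are smoothings. If the two pairs of middle vertices meet, or are joined by an edge, then both smoothings shorten the same path of vertices of degree $2$, and the results are isomorphic. The results are also isomorphic if the two paths have the same ends. In all other cases the smoothings commute.

\smallskip\noindent[Case 3] We smooth $u,p,q,v$, and we fold $w$, which is dominated by $w'$. Since $uv$ is not an edge, $w\ne p,q$. If $w=u$, then $w'=q$ and $N(u)=\{p\}$. Then $p$ is dominated by $v$ in $H-u$, and $H-u-p$ is isomorphic to the smoothed graph. The case $w=v$ is symmetric. Finally, let $w$ lie outside the path. After the smoothing, $w$ is dominated by $v$ if $w'=p$, by $u$ if $w'=q$, and by $w'$ otherwise. Hence the two operations commute.
\end{proof}

\section{Proof of Theorem~\ref{thm:stellar}}\label{sec:stellar}

For a balanced complex $\Delta$, let $G_{ij}(\Delta)$ be the graph induced on the vertices of colors $i$ and $j$.

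\begin{lemma}\label{lem:effect}
If $\Delta'$ is a balanced stellar subdivision of $\Delta$, then $G_{ij}(\Delta)$ is obtained from $G_{ij}(\Delta')$ by folds and smoothings.
\end{lemma}

\begin{proof}
Let $F$ be the subdivided face. We may assume $|F|\ge2$, since subdividing a vertex only renames it. For each color $h$ of $F$, let $x_h\in F$ and $y_h$ be the old and the new vertex of that color. If neither $i$ nor $j$ is a color of $F$, the graph does not change. If only $i$ is, we add the vertex $y_i$, which is dominated by $x_i$. If both are, we add the path $x_i,y_j,y_i,x_j$. When $|F|=2$, the edge $x_ix_j$ disappears and a smoothing restores it. When $|F|\ge3$, this edge remains and we can fold $y_j$ and then $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stellar}]
Color $\sd K$ by dimension. For $i<j$, the graph $G_{ij}(\sd K)$ is the incidence graph of the $i$-faces and the $j$-faces of $K$. An $i$-face is the intersection of the $j$-faces containing it, and a $j$-face is the union of its $i$-faces. So no fold applies. A $j$-face has degree $\binom{j+1}{i+1}$, and an $i$-face has degree at least $\binom{d+1-i}{j-i}$. Thus the only vertices of degree $2$ are those of color $1$ in $G_{01}$ and those of color $d-1$ in $G_{d-1,d}$. As $d\ge2$, no two of them are adjacent in the same graph. Hence all these graphs are reduced, and the same holds for $L$.

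Suppose that $\sd K$ and $\sd L$ are connected. The coloring of a balanced manifold is unique up to a permutation of the colors. By Lemmas~\ref{lem:graphs} and~\ref{lem:effect}, there is therefore a permutation $\pi$ with $G_{ij}(\sd K)\cong G_{\pi(i)\pi(j)}(\sd L)$ for all $i\ne j$, color $i$ corresponding to color $\pi(i)$. The vertices of degree $2$ show that $\pi$ fixes or interchanges the ordered pairs $(1,0)$ and $(d-1,d)$. In the first case, $K$ and $L$ have the same vertex--facet incidences, so $K\cong L$. In the second case, every vertex of $K$ and of $L$ lies in exactly $d+1$ facets, so both are the boundary of a $(d+1)$-simplex. The converse is trivial.
\end{proof}

\section{Splitting cross-flips}\label{sec:split}

From now on, juxtaposition denotes the join, and a face is identified with the simplex it spans. A \emph{new} vertex is one that has not occurred before. Flips are applied to balls as well as to closed manifolds; they never change the boundary. A ball can be flipped only if it is an induced subcomplex. We use two simple facts without comment.
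\begin{itemize}
\item A sequence of flips inside an induced full-dimensional ball $P\subset\Delta$ is also a sequence of flips in $\Delta$. Indeed, a face of $\Delta$ that is not in $P$ has a vertex outside $P$, so it lies in none of the spheres used.
\item The join of a simplex and an octahedral sphere contains every properly colored set of its vertices. In particular, it is always induced.
\end{itemize}

Let $\C$ be an octahedral sphere, and let $\{x,y\}$ be a pair of vertices of a further color. Let $B\subset A\subset\C$ be generated by facets, where the void complex $\varnothing$ is allowed. We define subcomplexes of $\{x,y\}*\C$ by
\[
(A|B)=xA\cup yB,\qquad 0A=(A|\varnothing),\qquad 1A=(\C|A).
\]
A subcomplex is \emph{nested} if it is void, or the whole sphere, or of the form $(A|B)$ with $A$ and $B$ nested. The complement of $(A|B)$ is $(\ol B|\ol A)$ with $x$ and $y$ interchanged, and a shelling of $xA$ followed by a shelling of $yB$ is a shelling of $(A|B)$. So every nonvoid proper nested subcomplex $D$ defines a cross-flip. We denote this flip by $D$, and its inverse is $\ol D$.

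The hemisphere $H=0\C=1\varnothing$ gives the \emph{trivial} flip, which renames a vertex. If there are $m$ colors and $u=u_1\cdots u_\ell$ is a binary word with $0\le\ell\le m-1$, put
\[
[u]=u_1u_2\cdots u_\ell H,
\]
where $H$ is a hemisphere on the last $m-\ell$ colors. Inverting $[u]$ interchanges the letters $0$ and $1$. The flip $[0^j]$ is the balanced stellar subdivision of a face with $j+1$ vertices whose link is octahedral.

Write the sphere as $\{x_1,y_1\}*\cdots*\{x_m,y_m\}$. A \emph{basic} cross-flip is a nonvoid proper union of some of the following balls: the stars of the faces $y_1\cdots y_{i-1}x_i$ $(1\le i\le m)$ and the facet $y_1\cdots y_m$ (see \cite[\S2]{Ve}). Deciding color by color whether the $i$th star is included, we see that the basic flips are, up to isomorphism, the flips $[u]$. We rely on the following result.

\begin{theorem}[{\cite{IKN}, \cite[Theorems 1.3 and 1.4]{JV}}]\label{thm:known}
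Two balanced triangulations of a closed manifold are connected by basic cross-flips. The same holds for two balanced combinatorial balls with the same colored boundary.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $A$ and $B$ be nested, let $D=(A|B)=aA\cup bB$ be a flip along $\{a,b\}*\C$, and let $c$ be a new vertex of the color of $a$. Then $D$ is the flip $0A$ along $\{a,c\}*\C$ followed by the flip $1B$ along $\{b,c\}*\C$.
\end{lemma}

\begin{proof}
As $B\subset A$, the manifold meets $\{a,c\}*\C$ in $aA$. Flipping this ball turns $D$ into $a\ol A\cup c\,\C\cup bB$. Now the manifold meets $\{b,c\}*\C$ in $c\,\C\cup bB$, and flipping this ball yields $a\ol A\cup b\ol B=\ol D$.
\end{proof}

We abbreviate the lemma as $D\Leftarrow 0A,\,1B$. It applies to $[u]$ in every color. For words $u,\alpha,\beta$ we obtain
\begin{align}
[u]&\Leftarrow[0u],\ [1u]\qquad\text{if $u$ has length at most $m-2$},\label{R1}\\
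[\alpha10\beta]&\Leftarrow[0\alpha1\beta],\ [1\alpha],\label{R2}\\
[\alpha01\beta]&\Leftarrow[0\alpha],\ [1\alpha0\beta].\label{R3}
\end{align}
For \eqref{R1} we split in the last color, in which $[u]$ is a suspension. For \eqref{R2} we split in the color of the displayed $0$, where $A=[\alpha1\beta]$ and $B=\alpha1\varnothing=[\alpha]$. For \eqref{R3} we split in the color of the displayed $1$, where $A=\alpha0\C=[\alpha]$ and $B=[\alpha0\beta]$. The bound in \cite{JV} is also obtained by composing basic flips, and \eqref{R1} alone recovers it. Our gain comes from \eqref{R2}, which sorts words.

\begin{lemma}\label{lem:sort}
Let $\ell=m-1\ge2$. Using \eqref{R1} and \eqref{R2}, every basic flip on $m$ colors is obtained from
\[
[0^{\ell-1}],\qquad [0^i1^j]\ \ (i+j=\ell),\qquad [10^h]\ \ (0\le h\le\ell-3).
\]
\end{lemma}

\begin{proof}
We first obtain all $[0^i1^j]$ by downward induction on $i+j$. We may assume $i+j<\ell$ and $i\le\ell-2$. By \eqref{R1}, it suffices to obtain $[10^i1^j]$. By \eqref{R2},
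\[
[0^h10^{i-h}1^j]\Leftarrow[0^{h+1}10^{i-h-1}1^j],\ [10^h]\qquad(0\le h<i).
\]
These steps reduce $[10^i1^j]$ to $[0^i1^{j+1}]$ and flips from the list.

Any other word has the form $\alpha10\beta$. In \eqref{R2}, the word $1\alpha$ is shorter than it, and $0\alpha1\beta$ has the same length and is lexicographically smaller. So induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The list is
\[
[0^{d-1}],\qquad[0^i1^j]\ \ (i+j=d,\ j\ge1),\qquad[10^h]\ \ (0\le h\le d-3).
\]
By Theorem~\ref{thm:known} and Lemma~\ref{lem:sort}, it remains to obtain $[0^d]$, the subdivision of a facet $a\sigma$. Let $b\sigma$ be the other facet containing $\sigma$. Then $a\sigma\cup b\sigma$ is an induced copy of $[0^{d-1}]$. By Lemma~\ref{lem:split}, flipping it amounts to subdividing $a\sigma$ and then applying $[10^{d-1}]$. The last step is undone by $[01^{d-1}]$, which is in the list.
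\end{proof}

\section{Flips in links}\label{sec:links}

In this section $d\ge3$ and $n=d+1$. Our aim is to perform arbitrary basic flips in the link of a face with few types of flips, without asking what they leave outside its star. The idea is to pack many flips into one. Only one of them acts on the link, and the others act on auxiliary parts built for the purpose.

Let $k\ge1$ and $n\ge2k+1$. Take pairs $\{p_i,p_i'\}$ and $\{q_i,q_i'\}$ for $1\le i\le k$, and an octahedral sphere $\C'$ on the remaining $n-2k$ colors. For nested balls $W_1,\dots,W_k\subset\C'$, let $M(W_1,\dots,W_k)$ be the union of the \emph{core}
\[
p_1\cdots p_k*\{q_1,q_1'\}*\cdots*\{q_k,q_k'\}*\C'
\]
and the balls
\[
S_i=p_i'q_i'\Big(\prod_{l\ne i}p_lq_l\Big)W_i\qquad(1\le i\le k).
\]
Splitting in the colors of $p_k,\dots,p_1$ shows that this complex is nested, so it is a cross-flip.

For $0\le j\le n-3$, consider the words
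\[
w_j=10^j,\qquad w_j^+=10^j1^{n-3-j}.
\]
Divide $\{0,\dots,n-3\}$ into consecutive blocks, where the block starting at $j_0$ has $k=\lfloor j_0/2\rfloor+1$ members. If the last block is too short, we fill it up by repeating a member. For $j$ in such a block, write $w_j=10^{2k-2}u_j$ and $w_j^+=10^{2k-2}u_j^+$, and regard $[u_j]$ and $[u_j^+]$ as balls in $\C'$.

Let $\E$ consist of the flip $[0^{n-1}]$, the three flips
\[
[0^k],\qquad M\big(([u_j])_j\big),\qquad M\big(([u_j^+])_j\big)
\]
for each block, and the inverses of all these. The first block has $k=1$, so $[0]\in\E$. From one block to the next, $j_0+1$ grows by a factor of at least $3/2$. So there are at most $1+\log_{3/2}d$ blocks, and
\begin{equation}\label{eq:size}
|\E|\le6\log_{3/2}d+8 .
\end{equation}

Let $A$ be a flip on $n-1$ colors, and let $t$ be a vertex of the remaining color. We say that $A$ \emph{lifts} if flips from $\E$ transform the ball $tA$ into a ball in which the link of $t$ is $\ol A$.

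\begin{proposition}\label{prop:lift}
Every basic flip on $n-1$ colors lifts.
\end{proposition}

\begin{proof}
If $0A$ and $1B$ lift, then so does $(A|B)$. Indeed, in the notation of Lemma~\ref{lem:split}, lifting the first flip changes no face containing $b$, so afterwards the ball $t(c\,\C\cup bB)$ is induced. Also, $[0^{n-2}]$ lifts, by the flip $[0^{n-1}]$. We prove two assertions.
\begin{itemize}
\item[(a)] If $[w_i]$ lifts for all $i<j$, then $[w_j]$ lifts.
\item[(b)] If all $[w_i]$ and all $[0^i]$ lift, then $[w_j^+]$ lifts.
\end{itemize}
They imply the proposition. By (a), all $[w_j]$ lift. By \eqref{R1} all $[0^i]$ lift, and by (b) all $[w_j^+]$ lift. Now $[1^{n-2}]=[w_0^+]$, and \eqref{R3} gives $[0^i1^{n-2-i}]\Leftarrow[0^i],\,[w_i^+]$ for $1\le i\le n-3$. So Lemma~\ref{lem:sort} applies.

We prove (a) and (b) together. Let $M=M(W_1,\dots,W_k)$ be the flip in $\E$ associated with the given word, numbered so that this word corresponds to $W_k$. We name the vertices so that $t=q_k'$ and the ball to be lifted is
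\[
A=c\,\C\ \cup\ p_k'\,p_1\cdots p_{k-1}\,q_1\cdots q_{k-1}W_k,
\]
where
\begin{align*}
\C&=\{p_1,z_1\}*\cdots*\{p_{k-1},z_{k-1}\}*\C'',\\
\C''&=\{q_1,q_1'\}*\cdots*\{q_{k-1},q_{k-1}'\}*\C'.
\end{align*}

\smallskip\noindent\emph{Step 1: the core.}
In $tA$, use $[0]$ to subdivide the edge $tc$ into a path $t,p_k,q_k,c$. The link of $t$ is still $A$, with $c$ renamed $p_k$. The star of $p_k$ is $p_k*\{q_k,q_k'\}*\C$, which contains the core of $M$. The ball $S_k$ is present from the start.

\smallskip\noindent\emph{Step 2: the balls $S_l$ for $l<k$.}
The face $F_l=z_lq_k\prod_{i\ne l}p_i$ has $k+1$ vertices, and its link is $\C''$. The stars of the faces $F_l$ share no facet with each other, with the core, or with the star of $t$. The following changes take place inside the star of $F_l$.

Subdivide $F_l$ by $[0^k]$, and call $p_l'$ the new vertex of the color of $z_l$. Its link is octahedral, and the old vertices in this link span $(F_l-z_l)\,\C''$. We cut $\C''$ down to
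\[
T_l=q_l'\Big(\prod_{i\ne l,k}q_i\Big)W_l .
\]
The minimal faces of $\C''$ that are not in $T_l$ are vertices, except that in case (b) there may be one face $N$ with $|N|\ge2$. For each such vertex $z$ in turn, subdivide the edge $p_l'z$ by $[0]$. This replaces $z$ by a new vertex in the link of $p_l'$, which stays octahedral. If $N$ occurs, the star of $p_l'N$ is now the cone with apex $p_l'$ over a copy of $[0^{|N|-1}]$. By the hypothesis of (b) we can lift this flip, with $p_l'$ in the role of $t$, and so remove $N$ from the link of $p_l'$.

Now $M$ is an induced subcomplex. Indeed, a face on its vertices lies in the core if it contains no $p_i'$, and by construction it lies in $S_i$ if it contains $p_i'$. Note also that no $z_l$ is adjacent to any $p_i'$.

\smallskip\noindent\emph{Step 3: the flip.}
Let $D_l$ be obtained from $A$ by deleting $z_1,\dots,z_l$. Then $D_0=A$ and $D_{k-1}=\lk_M(t)$. Apply the flip $M$. In the link of $t$ this performs the flip $D_{k-1}$, whose new vertices are $p_1',\dots,p_{k-1}'$.

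By Lemma~\ref{lem:split}, applied in the color of $p_l$, the flip $D_{l-1}$ is the flip $D_l$ followed by the flip of
\[
E_l=p_l'\,\C_l\cup z_lB_l .
\]
Here $\C_l$ is the join of $\C''$, the pairs $\{p_i,p_i'\}$ with $i<l$ or $i=k$, and the pairs $\{p_i,z_i\}$ with $l<i<k$; and $B_l$ is the star of $p_1\cdots p_{l-1}p_k$ in $\C_l$. Thus $E_l$ has type $[w_{l-1}]$. It lifts by hypothesis, since $l-1<2k-2\le j$.

We lift $E_{k-1},\dots,E_1$ in this order. When we come to $E_l$, the vertex $z_l$ is still adjacent to no $p_i'$, because it lies neither in $M$ nor in $tE_h$ for $h>l$. Therefore $tE_l$ is induced, as required. At the end, the link of $t$ has undergone the flip $D_0=A$.
\end{proof}

A lifted flip may leave behind faces that it removes from the link, and these could obstruct later flips. So we need sequences of flips that never create a face twice. Let $U_0\to\cdots\to U_s$ be flips along $Q_1,\dots,Q_s$. Let $X_0$ consist of all properly colored sets of vertices of $U_0$, and put $X_i=X_{i-1}\cup Q_i$. The sequence is \emph{strict} if $Q_i\cap X_{i-1}\subset U_{i-1}$ for all $i$. In that case
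\begin{equation}\label{eq:strict}
X_i\cap Q_j\subset U_i\qquad(j>i),
\end{equation}
as one sees by taking the first sphere after $Q_i$ that contains a given face.

\begin{lemma}\label{lem:strict}
\begin{itemize}
\item[(i)] Every balanced combinatorial sphere is transformed into an octahedral sphere by a strict sequence of basic flips.
\item[(ii)] Let $F$ be a simplex with $|F|\ge2$, and let $U\ne F$ be a balanced combinatorial ball with boundary $\partial F$. A strict sequence of basic flips transforms $U$ into a ball $U_s$ such that $U_s\cup F$ is an octahedral sphere.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number $m$ of colors. For $m=1$, (i) is trivial. For $m\ge2$, (i) follows from (ii) by removing a facet $F$; since $F\in X_0$, it lies in none of the spheres $Q_i$. So we prove (ii), assuming (i) for $m-1$ colors.

Suppose that a strict sequence has led to a ball $U$, with accumulated complex $X$. We first show how to rename an interior vertex $v$. Let $L=L_0\to\cdots\to L_e$ be a sequence as in (i) for $L=\lk_U(v)$, along $R_1,\dots,R_e$, with new vertices outside $X$. Put $A_i=R_i\cap L_{i-1}$. Take new vertices $c_1,\dots,c_e,v'$ of the color of $v$, and flip successively along
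\begin{gather*}
\{v,c_1\}*R_1,\ \dots,\ \{v,c_e\}*R_e,\qquad\{v,v'\}*L_e,\\
\{c_e,v'\}*R_e,\ \dots,\ \{c_1,v'\}*R_1 .
\end{gather*}
The first $e$ spheres meet the accumulated complex in $vA_i$, by strictness of the sequence for $L$. These flips replace $vL$ by $vL_e\cup\bigcup_ic_iR_i$. The middle flip is trivial and renames $v$ as $v'$. The sphere $\{c_i,v'\}*R_i$ then meets the accumulated complex in $c_iR_i\cup v'\ol{A_i}$, by \eqref{eq:strict}. Its flip removes $c_i$ and changes the link of $v'$ from $L_i$ to $L_{i-1}$.

So these flips are basic, they keep the sequence strict, and their net effect is to rename $v$. By \eqref{eq:strict}, a face that they add to $X$ lies in $v'L$ if all its vertices are in the resulting ball. Hence, after we have renamed all interior vertices, $F$ is the only face of $X$ on the vertices of $U$ that is not in $U$.

By Theorem~\ref{thm:known}, some sequence of basic flips leads from $U$ to an octahedral sphere minus the facet $F$. Take a shortest one, and rename all interior vertices before each of its flips. Such a flip, along $Q$, can violate strictness only if $F\in Q$. But then it creates the facet $F$, so its result is the simplex $F$, and $U\cup F=Q$ was already octahedral. This contradicts minimality.
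\end{proof}

\section{The number of necessary cross-flips}\label{sec:number}

We keep the notation of Section~\ref{sec:links}. For a simplicial complex $K$ on the set of colors, let $D_K$ be generated by the facets
\[
\prod_{i\in S}y_i\prod_{i\notin S}x_i\qquad(S\in K).
\]
We call such subcomplexes \emph{monotone}; their boundaries are the Bier spheres (see \cite{BPSZ}). In any color $v$ we have $D_K=(D_{K\setminus v}|D_{\lk v})$, so $D_K$ is nested. The complement of $D_K$ is isomorphic to $D_{K^\vee}$, where $K^\vee=\{S:S^c\notin K\}$ is the Alexander dual. All basic flips are monotone, and $[0^i]=D_K$ for a simplex $K$ with $n-1-i$ vertices.

The next lemma supplies the surroundings needed to read Lemma~\ref{lem:split} backwards. As in the proof of Pachner's theorem (see \cite{Li}), we get them by simplifying links.

\begin{lemma}\label{lem:cone}
Let $\varnothing\ne B\subset A\subsetneq\C=\{x_1,y_1\}*\cdots*\{x_d,y_d\}$ be monotone. Let $\Delta$ be a closed balanced $d$-manifold that meets $Q=\{a,c\}*\C$ in $aA$, and let $\Delta^*$ be the result of the flip along $Q$. Then flips from $\E$ transform $\Delta$ and $\Delta^*$ into manifolds $\Gamma$ and $\Gamma^*$ that again differ by the flip along $Q$, and such that, for a new vertex $b$,
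\[
\Gamma\cap(\{a,b,c\}*\C)=aA\cup bB .
\]
\end{lemma}

\begin{proof}
Put $\Theta=\{a,b,c\}*\C$. Order the facets $\sigma_0,\sigma_1,\dots$ of $B$ by the number of vertices $y_i$ that they contain, and let $B_j$ be generated by $\sigma_0,\dots,\sigma_j$. We arrange $\Gamma\cap\Theta=aA\cup bB_j$ by induction on $j$. Every change will take place inside a ball that is induced in $\Gamma\cup Q$ and shares no facet with $Q$. So it can be made in $\Gamma$ and $\Gamma^*$ simultaneously.

For $j=0$, apply $[0^{n-1}]$ to the facet of $\Delta$ that contains $\sigma_0$ and differs from $a\sigma_0$. Call $b$ the new vertex of the color of $a$.

Let $j\ge1$. Write $\sigma_j=\tau R$, where $\tau$ consists of vertices $x_i$ and $R$ of vertices $y_i$. Both are nonempty. Put $F=bR$. By monotonicity, $B_{j-1}$ contains all facets of $\C$ through $\tau$ other than $\sigma_j$, but it does not contain $R$. Hence $F\notin\Gamma\cup Q$, and the link of $\tau$ in $\Gamma\cap\Theta$ is the octahedral sphere $\{a,b\}*\lk_\C(\tau)$ minus the facet $F$. The other facets of the sphere $\lk_\Gamma(\tau)$ therefore form a combinatorial ball $U\ne F$ with boundary $\partial F$.

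Take a sequence $U=U_0\to\cdots\to U_s$ along $Q_1,\dots,Q_s$ as in Lemma~\ref{lem:strict}(ii). Append the basic flip along $Q_{s+1}=U_s\cup F$, which replaces $U_s$ by $F$, and put $A_i=Q_i\cap U_{i-1}$. We perform these $s+1$ flips in the link of $\tau$. Fix $t\in\tau$. In step $i$ we lift the basic flip $(\tau-t)A_i$ by Proposition~\ref{prop:lift}, choosing all auxiliary vertices outside $\Theta$ and the spheres $Q_l$. This replaces $\tau A_i$ by a ball in which the link of $\tau$ is $\ol{A_i}$.

We must check that $\tau A_i$ is induced in $\Gamma\cup Q$ before step $i$. Let $\rho$ be a face of that complex with vertices in $A_i$. Either $\rho$ was present before step $1$, and then $\rho\in X_0$ and $\rho\ne F$; or it was created in a step $l<i$, and then $\rho\in Q_l$. By strictness, $F\notin Q_l$ for $l\le s$. So in both cases $\rho\in X_{i-1}$ and $\rho\ne F$. If $i\le s$, strictness gives $\rho\in A_i$. If $i=s+1$, then $\rho\in A_i$ because $F$ is the only face of $Q_{s+1}$ outside $A_{s+1}$. Thus $\tau A_i$ is induced.

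Finally, a face of $\Theta$ created in step $l$ lies in $\tau(Q_l\cap X_0)$, which is contained in $\tau U\cup\tau F$ by \eqref{eq:strict}. The faces of $\tau U$ were present before step $1$, and no facet of $\Theta$ has been removed. So $\Gamma\cap\Theta$ has grown exactly by the simplex $\tau F=b\sigma_j$.
\end{proof}

Fix a set $\mathcal O\supset\E$ of types of flips. A flip is \emph{available} if, wherever it applies in a closed manifold, its result can be obtained up to isomorphism by flips from $\mathcal O$.

\begin{proposition}\label{prop:triangle}
Let $D=(A|B)$ be a monotone flip, and put $Y=0A$ and $Z=1B$. If two members of the triple $(Y,Z,\ol D)$ are available, then so is the inverse of the third. The same holds for the triple $(\ol Y,\ol Z,D)$.
\end{proposition}

\begin{proof}
Passing to $\ol D=(\ol B|\ol A)$ replaces $(Y,Z,D)$ by $(\ol Z,\ol Y,\ol D)$. So it suffices to obtain $D$ from $Y$ and $Z$, to obtain $Y$ from $D$ and $\ol Z$, and to obtain $\ol Y$ from $Z$ and $\ol D$.

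The first is Lemma~\ref{lem:split}. The other two are clear if $B=\varnothing$ or $A=\C$. Otherwise, let $\Delta\to\Delta^*$ be a flip of type $Y$, and take $\Gamma$ and $\Gamma^*$ from Lemma~\ref{lem:cone}. Let $\Gamma'$ be the result of applying $D$ to $aA\cup bB\subset\Gamma$. By Lemma~\ref{lem:split}, a flip of type $Z$ takes $\Gamma^*$ to $\Gamma'$. So $D$ and $\ol Z$ lead from $\Gamma$ to $\Gamma^*$, while $Z$ and $\ol D$ lead back. Since $\E$ is closed under inverses, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=d+1$ and $r=\lfloor n/2\rfloor$.

\smallskip\noindent\emph{Upper bound.}
By Theorem~\ref{thm:linear} we may assume $d\ge3$. Let
\[
\mathcal O=\E\cup\{[10^i]:n-1-r\le i\le n-2\}\cup\{[1^{n-1-r}]\}.
\]
By \eqref{eq:size}, $|\mathcal O|\le r+6\log_{3/2}d+9$. Call a flip \emph{good} if both it and its inverse are available. By Theorem~\ref{thm:known}, it suffices to show that all monotone flips are good.

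Let $n-1-r\le i\le n-2$. Starting from $[0^{n-1}]$, the splitting $[0^i]\Leftarrow[0^{i+1}],\,[10^i]$ shows that all these $[0^i]$ are available. By Proposition~\ref{prop:triangle} for the same splitting, if $[1^i]$ is available then so is $[1^{i+1}]$. Since $[1^{n-1-r}]\in\mathcal O$, we conclude that $D_K$ is good for every simplex $K$ with at most $r$ vertices.

Next, let $K$ be a complex on the $n$ colors other than the full simplex. Let $v$ be a vertex of $K$, and put $L=\lk_K(v)$. Splitting in the color $v$ gives
\[
D_K\Leftarrow D_{K\setminus v},\,Z\qquad\text{and}\qquad D_{v*L}\Leftarrow D_L,\,Z
\]
with the same flip $Z$, where all four complexes are regarded as complexes on the $n$ colors. By Proposition~\ref{prop:triangle}, if two flips in a splitting are good, then so is the third. Hence:
\begin{itemize}
\item[$(*)$] If $D_{v*L}$ and $D_L$ are good, then $D_K$ is good if and only if $D_{K\setminus v}$ is good.
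\end{itemize}

Let $s\le n-1$, and suppose that $D_K$ is good for every simplex $K$ with at most $s$ vertices. Then $D_K$ is good for every complex $K$ whose faces have at most $s$ elements. This follows from $(*)$ by induction on the number of vertices of $K$ that are not cone points: if $v$ is such a vertex, this number is smaller for each of $K\setminus v$, $L$ and $v*L$.

It remains to treat the simplices with $s$ vertices for $r<s\le n-1$, which we do by induction on $s$. By the previous paragraph, $D_K$ is good whenever all faces of $K$ have fewer than $s$ elements. Now let $K$ consist of all sets with fewer than $s$ elements, together with one set $S$ with $s$ elements. The faces of $K^\vee$ have at most $n-s<s$ elements. So $D_{K^\vee}$ is good, and hence so is its inverse $D_K$. Delete the vertices outside $S$ one at a time. At each step the faces of $v*L$ have fewer than $s$ elements, so $(*)$ applies. We end with the simplex on $S$, whose flip is therefore good.

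\smallskip\noindent\emph{Lower bound.}
Fix a closed $d$-manifold, and put $f_\Delta(z)=\sum_{F\in\Delta}z^{|F|}$. A cross-flip changes $f_\Delta$ by a polynomial that depends only on its type. Subdivide a facet of some balanced triangulation. Every nonempty face spanned by new vertices then has an octahedral link, so $[0^{s-1}]$ can be applied for each $2\le s\le n$. It changes $f_\Delta$ by
\[
g_s(z)=(1+2z)^{n-s}\big((1+2z)^s-(1+z)^s-z^s\big).
\]
For even $s$, this polynomial vanishes at $z=-1/2$ to order exactly $n-s$. So $g_2,g_4,\dots,g_{2r}$ are linearly independent.

If a set of types suffices for our manifold, then each of $\pm g_2,\dots,\pm g_{2r}$ is a nonnegative combination of the changes caused by these types. If there were at most $r$ types, their changes would form a basis of the span of $g_2,\dots,g_{2r}$. But then $g_2$ and $-g_2$ could not both have nonnegative coordinates.
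\end{proof}

We end with a remark and with the part of the problem that we have not settled.

\begin{remark}
If a flip and its inverse are counted as one type, the linear independence above still shows that $\lfloor(d+1)/2\rfloor$ types are needed. So the least number is again $d/2+O(\log d)$. By Theorem~\ref{thm:stellar}, in either count a sufficient set must contain a flip that is neither a balanced stellar subdivision nor a weld.
\end{remark}

We do not know the exact value of $\mu(d)$ for any $d\ge3$. If only basic flips are allowed, our results place the least number between $\lfloor(d+1)/2\rfloor+1$ and $2d-1$.

\begin{question}
Is $\mu(d)-d/2$ bounded? Are $d/2+o(d)$ basic cross-flips enough?
\end{question}

\end{document}
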